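\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem*{unnumberedproposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Energy spectrum rigidity for generic metrics on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
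The energy spectrum of a Riemannian metric $\rho$ on a closed surface $S$ records, for every point $X$ of Teichm\"uller space, the least energy of a map $X\to(S,\rho)$ homotopic to the identity. Slegers asked whether it distinguishes non-positively curved metrics. We prove that in genus at least three there is a residual set of smooth metrics on which the energy spectrum is a complete invariant up to isotopy. No assumption on the curvature is needed. In genus two the same holds up to the hyperelliptic involution, and this ambiguity does occur. The corresponding statement for the simple length spectrum is false. We also prove that, on the same residual set, a metric is determined by the areas of the minimal graphs of multivalued functions with small periods.
\end{abstract}

\section{Introduction}
Let $S$ be a closed, connected, oriented surface of genus at least two. A Riemannian metric $\rho$ on $S$ defines a function $\En_\rho$ on the Teichm\"uller space $\T(S)$, whose value at $X$ is the infimum of the Dirichlet energies of the maps $X\to(S,\rho)$ homotopic to the identity. Functions of this kind are used to construct minimal surfaces (\cite{SY}), and they appear in the work of Labourie on Hitchin representations (\cite{Lab}) and of Toledo on rigidity (\cite{Tol}). Following Slegers (\cite{Sle}) we call $\En_\rho$ the \emph{energy spectrum} of $\rho$. A set of metrics satisfies \emph{energy spectrum rigidity} if any two of its members with equal energy spectrum are isotopic.

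Slegers proved that in non-positive curvature the energy spectrum determines the simple length spectrum, and that the converse fails. He also obtained energy spectrum rigidity for two families that are finite dimensional up to isotopy: the hyperbolic metrics and, using \cite{DLR}, the flat metrics of quadratic differentials. The full marked length spectrum determines a negatively curved metric, by the theorem of Otal and Croke (\cite{Otal,Croke}). This led Slegers to ask (\cite[Section 4]{Sle}) whether the energy spectrum is equally strong, or lies strictly between the two length spectra.

The difficulty is that simple closed geodesics miss most of the surface (\cite{BS}). Their lengths say nothing about a smooth metric in the gaps between them. Harmonic maps do cover these gaps, but they form only a finite dimensional family. Our main result is that, generically, this family suffices. We write $\Met(S)$ for the space of all smooth Riemannian metrics with the $C^\infty$ topology. A set is \emph{residual} if it contains a dense $G_\delta$ set.

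\begin{unnumberedtheorem}[Theorem \ref{thm:energy}]
There is a residual set $\mathcal R\subset\Met(S)$ with the following property. If $\rho,\rho'\in\mathcal R$ have the same energy spectrum, then $\rho'=\varphi^*\rho$ for a diffeomorphism $\varphi$ that is isotopic to the identity or, in genus two, to the hyperelliptic involution.
\end{unnumberedtheorem}

Negative curvature is an open condition. So in genus at least three the energy spectrum and the marked length spectrum carry the same information on a residual set of negatively curved metrics. The theorem also covers generic metrics with conjugate points and large regions of positive curvature. It cannot be obtained by passing through simple lengths, and the exception in genus two cannot be removed.

\begin{unnumberedproposition}[Propositions \ref{prop:simple} and \ref{prop:genustwo}]
No residual set of negatively curved metrics satisfies simple length spectrum rigidity. In genus two, every $\rho\in\mathcal R$ has the same energy spectrum as a metric that is isometric but not isotopic to it.
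\end{unnumberedproposition}

The proof uses only a small part of the energy spectrum. For $c\in H^1(S,\R)$ put
\[
\A_\rho(c)=\inf_{\alpha\in c}\int_S\sqrt{1+|\alpha|_\rho^2}\,dA_\rho ,
\]
the infimum being over smooth closed one-forms. This is the least area of the graph of a multivalued function with periods $c$. We show that $\En_\rho$ determines $\A_\rho$ near $c=0$, and we solve the inverse problem for $\A_\rho$.

\begin{unnumberedtheorem}[Theorem \ref{thm:area}]
If $\rho,\rho'\in\mathcal R$ and $\A_\rho=\A_{\rho'}$ near $0$, then $\rho'=\varphi^*\rho$ for a diffeomorphism $\varphi$ acting as $\pm1$ on $H^1(S,\R)$.
\end{unnumberedtheorem}

The closest earlier result is due to C\^arstea, Lassas, Liimatainen and Oksanen (\cite{CLLO}). They recover a surface with boundary from the areas of the minimal graphs with all small boundary values. The first linearisation gives the conformal structure and the third gives the conformal factor; see \cite{Nur,CLLT,CLT} for related results. Our final step is a version of theirs. On a closed surface, however, there are no boundary values to vary, and each linearisation yields only finitely many numbers. Most of our work goes into obtaining a substitute for boundary values from the Taylor coefficients of very high order.

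To do this we complexify the minimal surface equation. Antiholomorphic one-forms $t\bar\omega$ are exact solutions. The linearised equation along this line first degenerates at a point $p$ where $|\omega|_\rho$ is maximal. If the metric is real analytic near $p$, the solutions nevertheless continue past the degeneration. A tiny oscillating perturbation near $p$ then dominates certain Taylor coefficients of $\A_\rho$, and writes into them the value of the solution at $p$. A Baire category argument turns this into the statement that two generic metrics with the same data agree on an open set, and that their solutions agree there too. The argument can be repeated with sources placed in this open set, and these sources play the role of boundary values.

Several ingredients have classical models. The effect of the perturbation is computed as in Tartar's small amplitude homogenisation (\cite{Tar}). The use of category to produce natural boundaries goes back to \cite{KS}. For a hyperbolic metric, the Beltrami differentials that occur are those of Ahlfors and Weill (\cite{AW}). Our comparison of $\En_\rho$ with $\A_\rho$ was suggested by the decomposition of metrics used by Coron and H\'elein (\cite{CH}).

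We stress that the result is generic. The set $\mathcal R$ is not explicit, and both metrics are required to lie in it. Remark \ref{rem:arbitrary} states what we obtain when the second metric is arbitrary. Slegers' question for \emph{all} non-positively curved metrics in genus at least three is not settled here.

\section{Prerequisites}
\subsection{The energy spectrum}
The energy of a Lipschitz map $f\colon X\to(S,\rho)$ is $\mathcal E(f;X,\rho)=\frac12\int_X|df|^2$, and $\En_\rho(X)$ is its infimum over the homotopy class of the identity. We write $[\rho]\in\T(S)$ for the point defined by $\rho$.

\begin{lemma}\label{lem:min}
For every $\rho\in\Met(S)$ we have $\En_\rho(X)\geq\Area(\rho)$, with equality if and only if $X=[\rho]$.
\end{lemma}
\begin{proof}
For non-positively curved metrics this is \cite[Lemma 4.2]{Sle}. In general let $\rho_0$ be the hyperbolic metric conformal to $\rho$, and choose $b>0$ with $\rho\geq b\rho_0$. In conformal coordinates $\mathcal E(f;X,\rho)-\Area(\rho)=2\int\rho(f)|f_{\bar z}|^2$. Hence $\En_\rho-\Area(\rho)\geq b(\En_{\rho_0}-\Area(\rho_0))$, and the right side is positive away from $[\rho]$. At $[\rho]$ the identity map gives equality.
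\end{proof}

\subsection{Conformal metrics and peaks}
Fix a complex structure $X$ on $S$. In a local coordinate $z=x+iy$ we write conformal metrics and complex one-forms as
\[
\rho=k^{-1}|dz|^2,\qquad \alpha=P\,dz+Q\,d\bar z .
\]
We refer to the tensor $k$ as a metric, and denote by $\mathcal M_X$ the space of smooth positive $k$. For real $\alpha$ we have $Q=\bar P$ and $|\alpha|^2_\rho=4kPQ$. We put $\partial=\partial_z$ and $\db=\partial_{\bar z}$, identify forms with their local coefficients, and omit $dx\,dy$ from integrals. Unless indicated otherwise, norms are taken in the hyperbolic metric of $X$. Let $\K_l$ be the set of Lipschitz $k$ with $1/l\leq k\leq l$ and Lipschitz constant at most $l$. It is compact in the H\"older space $C^{1/2}$.

For a holomorphic one-form $\omega\neq0$ we put
\[
M_k(\omega)=\max_X k|\omega|^2 ,
\]
where $k|\omega|^2$ is the function formed from the local coefficients. A point where the maximum is attained is a \emph{peak} of $\omega$ for $k$. We call a peak \emph{good} if it is the only one, it is a non-degenerate maximum, and the canonical map of $X$ is an immersion there. Recall that the canonical map is an embedding unless $X$ is hyperelliptic. In that case its fibres are the orbits of the hyperelliptic involution $\iota$, it is an immersion away from the fixed points of $\iota$, and $\iota^*\omega=-\omega$ for all $\omega$.

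\begin{lemma}\label{lem:good}
Given $\omega\neq 0$, the metrics for which $\omega$ has a good peak form an open and dense subset of $\mathcal M_X$. The real analytic metrics in this subset are dense.
\end{lemma}
\begin{proof}
Openness is clear. If $p$ is a peak, multiply $k$ by $1-\epsilon f$, where $f\geq0$ vanishes only at $p$ and has positive Hessian there. This makes the peak unique and non-degenerate. A further small perturbation moves it off the finitely many ramification points of the canonical map. Finally, real analytic metrics are dense in $\mathcal M_X$.
\end{proof}

\subsection{Baire category}
We use two facts about Polish spaces (\cite[Theorems 21.6 and 8.41]{Kec}). The projection of a Borel set has the Baire property. A subset of a product $Y\times Z$ with the Baire property is meagre if its fibre over $y$ is meagre for a residual set of $y\in Y$ (the Kuratowski--Ulam theorem). We apply this to $\Met(S)$, viewed as the product of the space of conformal structures and the space of conformal factors.

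\section{The energy spectrum and minimal graphs}
In this section we complexify the function $\A_\rho$ and show that it is determined by the energy spectrum. Consider
\[
L(k,P,Q)=\frac{\sqrt{1+4kPQ}-1}{k}=2PQ-2kP^2Q^2+4k^2P^3Q^3-\cdots .
\]
Given a complex one-form $\beta$, not necessarily closed, we look for a critical point $\alpha=\beta+dv$ of $\int L(k,\alpha)$. That is, we solve
\begin{equation}\label{eq:EL}
\partial\bigl(L_P(k,\alpha)\bigr)+\db\bigl(L_Q(k,\alpha)\bigr)=0,
\quad\text{equivalently}\quad d{*}\frac{\alpha}{\sqrt{1+4kPQ}}=0 .
\end{equation}
If $\omega$ is holomorphic and $t\in\C$, then $\alpha=t\bar\omega$ is a solution for every $k$. At this solution $L_{PP}=-4t^2\mu$, $L_{PQ}=2$ and $L_{QQ}=0$, where $\mu=k\bar\omega^2$. So the linearisation of \eqref{eq:EL} in $v$ is $4\partial\db_t$, where
\[
\db_t v=\db v-t^2\mu\,\partial v .
\]

\begin{lemma}\label{lem:ift}
Let $\K\subset C^{1/2}$ be a compact set of positive metrics, and let $\tau>0$ satisfy $\tau^2M_k(\omega)<1$ for all $k\in\K$. On a uniform neighbourhood of $\K\times\{t\bar\omega:|t|\leq\tau\}$ in the complex space $C^{1/2}\times C^{1/2}$, equation \eqref{eq:EL} has a unique solution $\alpha(k,\beta)=\beta+dv$ with $dv$ small in $C^{1/2}$. This solution and the critical value
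\[
F(k,\beta)=\int L\bigl(k,\alpha(k,\beta)\bigr)
\]
are bounded and holomorphic in $(k,\beta)$.
\end{lemma}
\begin{proof}
Since $\int|\partial v|^2=\int|\db v|^2$, we have
\begin{equation}\label{eq:coercive}
\Real\int\db_tv\cdot\overline{\db v}\ \geq\ \frac12\int\bigl(1-|t^2\mu|\bigr)\bigl(|\partial v|^2+|\db v|^2\bigr).
\end{equation}
Thus the linearisation is strongly elliptic and coercive. By the Lax--Milgram lemma and the Schauder estimates in divergence form (\cite[Chapter 5]{GM}), it is an isomorphism from $C^{1,1/2}/\C$ onto the space of divergences of $C^{1/2}$ vector fields. Now apply the holomorphic implicit function theorem and compactness.
\end{proof}

In particular, $\alpha(k,\beta)$ and $F(k,\beta)$ have Taylor series at $\beta=0$ whose terms depend continuously on $k\in C^{1/2}$. They are real for real $k$ and $\beta$. Because $\alpha$ is a critical point,
\begin{equation}\label{eq:first}
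\partial_kF\cdot u=\int u\,L_k(k,\alpha),\qquad
\partial_\beta F\cdot\sigma=\int \bigl(L_P\,\sigma^{1,0}+L_Q\,\sigma^{0,1}\bigr).
\end{equation}
Let $\alpha_1=P_1dz+Q_1d\bar z$ be the co-closed form that differs from $\beta$ by an exact form. It does not depend on $k$, and it equals $\beta$ when $\beta$ is harmonic. We have $\alpha=\alpha_1+O(\|\beta\|^3)$, and since $\alpha_1$ is orthogonal to exact forms,
\begin{equation}\label{eq:quartic}
F(k,\beta)=2\int P_1Q_1-2\int kP_1^2Q_1^2+O(\|\beta\|^6).
\end{equation}
If $k$ is smooth and $h$ is a small real harmonic form, then $\alpha(k,h)$ is smooth by elliptic regularity. It minimises area in its class by convexity. Therefore
\begin{equation}\label{eq:AF}
\A_\rho([h])=\Area(\rho)+F(k,h).
\end{equation}

For $Y\in\T(S)$ let $\|c\|_Y$ be the $L^2$ norm of the $Y$-harmonic form in the class $c$.

\begin{proposition}\label{prop:transform}
For every $\rho\in\Met(S)$ and all sufficiently small $c\in H^1(S,\R)$,
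\[
\A_\rho(c)=\min_{Y\in\T(S)}\Bigl(\En_\rho(Y)+\tfrac12\|c\|_Y^2\Bigr).
\]
\end{proposition}
\begin{proof}
Let $\alpha\in c$ be the solution of \eqref{eq:EL} and put $\nu=\sqrt{1+|\alpha|_\rho^2}$. If $Y$ is the conformal structure of $\rho+\alpha^2$, then
\[
\En_\rho(Y)+\tfrac12\|c\|_Y^2\leq\mathcal E(\mathrm{id};Y,\rho)+\tfrac12\int_Y|\alpha|^2=\Area(\rho+\alpha^2)=\A_\rho(c).
\]
For the opposite inequality, consider the two-form $\nu^{-1}(dA_\rho+dr\wedge{*\alpha})$ on $S\times\R$, where $r$ is the coordinate on $\R$. It has unit norm, and ${*\alpha}/\nu$ is closed by \eqref{eq:EL}. Let $Y$ be arbitrary, let $f\colon Y\to S$ be Lipschitz and homotopic to the identity, and let $h\in c$ be $Y$-harmonic. The energy of the locally defined map $(f,\int h)$ is at least its area. Hence
\[
\mathcal E(f;Y,\rho)+\tfrac12\|c\|_Y^2\geq\int_S f^*\frac{dA_\rho}{\nu}+h\wedge f^*\frac{*\alpha}{\nu}
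=\int_S\frac{dA_\rho+\alpha\wedge{*\alpha}}{\nu}=\A_\rho(c).\qedhere
\]
\end{proof}

\section{Perturbing the metric at a peak}\label{sec:peak}
Throughout this section we fix the following data.
\begin{itemize}
\item A real analytic metric $a\in\mathcal M_X$ and a holomorphic form $\omega$ with $M_a(\omega)=1$ that has a single peak $p$. Near $p$ we use the coordinate $z$ with $z(p)=0$ and $\omega=dz$, so that $a(p)=1$.
\item A closed disc $D$ with $p$ in its interior.
\item A compact set $\K\subset C^{1/2}$ of positive metrics $\kappa$, each satisfying $\kappa=a$ on $D$ and $\kappa|\omega|^2<1$ on $X\setminus\{p\}$.
\item A complex harmonic form $\eta$ and a smooth form $\sigma$ that vanishes on $D$.
\end{itemize}
For $t\in\C$ and $s=(s_1,s_2)\in\C^2$ we put
\[
\beta=t(\bar\omega+s_1\eta+s_2\sigma).
\]
If $G$ is holomorphic in $(t,s)$ near the origin and $J$ is a multi-index, then $G_J(t)$ is the coefficient of $s^J$ in $G$, and $[G]_{i,J}$ is the coefficient of $t^is^J$.

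The effect of a perturbation at $p$ will be described by the function
\[
\Psi(P,Q;\theta)=L_{kk}-\frac{L_{kP}^2\,\theta+2L_{kP}L_{kQ}+L_{kQ}^2\,\theta^{-1}}{L_{PP}\,\theta+2L_{PQ}+L_{QQ}\,\theta^{-1}}=\sum_{n\in\mathbb Z}\Psi_n(P,Q)\,\theta^n .
\]
Here $|\theta|=1$, and the derivatives of $L$ are evaluated at $(1,P,Q)$. For each $\tau<1$ it is bounded and holomorphic in $(P,Q)$ near $\{P=0,\ |Q|\leq\tau\}$. It is divisible by $P^2Q^2$, and it is invariant under $(P,Q,\theta)\mapsto(e^{i\phi}P,e^{-i\phi}Q,e^{2i\phi}\theta)$. So $\Psi_n$ contains only monomials $P^jQ^{j+2n}$ with both exponents at least two. In particular $\Psi_0$ is a power series in $PQ$, and $\Psi_{-n}$ is divisible by $P^{2n}$ for $n\geq1$. From $L_{kP}=-4PQ^2+O(P^2)$ and $L_{kQ}=O(P^2)$ we get $\Psi=-4P^2Q^4\theta/(1-Q^2\theta)+O(P^3)$. Hence for $n\geq1$,
\begin{equation}\label{eq:psi}
\Psi_n(P,Q)=-4P^2Q^{2n+2}+\text{terms of higher degree}.
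\end{equation}

The next proposition says that an arbitrarily small perturbation, independent of $\kappa$, makes certain Taylor coefficients of $F$ depend essentially only on the solution at $p$.

\begin{proposition}\label{prop:insert}
Let $N\geq5$, let $R_0>1$, and let $\mathcal J$ be a finite set of multi-indices. There are $b>0$ and, for large $n$, numbers $\epsilon_n\geq R_0^{-n}$ and smooth real perturbations $u_n$ supported in the interior of $D$, such that $\|u_n\|_{C^N}\to0$ and
\[
\bigl[F(\kappa+u_n,\beta)\bigr]_{2n+i,J}
=\epsilon_n\Bigl(\bigl[\Psi_n\bigl(\alpha(\kappa+u_n,\beta)(p)\bigr)\bigr]_{2n+i,J}+O(e^{-bn})\Bigr).
\]
This holds for each fixed $i\geq0$ and $J\in\mathcal J$, uniformly in $\kappa\in\K$.
\end{proposition}

We need two lemmas. By Lemma \ref{lem:ift}, the coefficients $\alpha_J(t)$ of $\alpha(\kappa,\beta)$ are holomorphic for $|t|<1$. On the unit circle the equation stops being elliptic at $p$. The first lemma shows that this does not produce a singularity.

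\begin{lemma}\label{lem:extend}
For every $J$ there is $R>1$ such that $\alpha_J$ extends to a holomorphic map $\{|t|<R\}\to C^{1/2}$, bounded uniformly in $\kappa\in\K$.
\end{lemma}
\begin{proof}
By compactness it suffices to construct a uniformly bounded continuation for $t$ near a point $t_0$ of the unit circle and $\kappa\in\K$ near a given $\kappa_0$. Continuations to discs centred on the circle agree on overlaps, because the overlaps meet the unit disc.

Consider families of functions or forms on $X$ indexed by such $t$ and $\kappa$. We call a family \emph{tame} if it is holomorphic in $t$ with values in $C^{1/2}$, it is given near $(t_0,p)$ by a holomorphic function of $(t,z,\bar z)$, and the neighbourhoods and bounds in both conditions do not depend on $\kappa$. Sums and products of tame families are tame.

We have $\alpha_0=t\bar\omega$, whose $P$-component is zero. For $J\neq0$, expanding \eqref{eq:EL} in $s$ shows that $\alpha_J=\beta_J+dv$, where
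\begin{equation}\label{eq:linear}
\partial\db_tv=\partial A+\db B .
\end{equation}
Here $\mu=\kappa\bar\omega^2$, and $A,B$ are polynomials in $\kappa$ and the components of $\beta_J$ and of the $\alpha_{J'}$ with $|J'|<|J|$. For $|t|<1$ this equation determines $dv$. By induction it is therefore enough to solve \eqref{eq:linear} with $dv$ tame whenever $A$ and $B$ are tame.

Solve $\partial\db f=\db B$ on $X$. Then $df$ is tame, since near $p$ the function $f$ differs from a power series solution by a harmonic function. Replacing $A$ by $A+\db f$ we may assume $B=0$. It now suffices to find $v$ and an antiholomorphic one-form $\zeta$ with
\begin{equation}\label{eq:beltrami}
\db_tv=A+\zeta .
\end{equation}

\emph{Removing the right side near $p$.} Near $p$ the coefficient $\mu$ is real analytic and independent of $\kappa$. The linear Cauchy--Kovalevskaya theorem, with data on $\{\bar z=0\}$, solves $\db_tv=A$ near $p$. Cutting off this solution gives $v_A$, with $v_A$ and $dv_A$ tame, such that $A^\flat=A-\db_tv_A$ vanishes on a fixed neighbourhood of $p$. We define $v_\zeta$ and $\zeta^\flat$ in the same way, linearly in $\zeta$.

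\emph{Removing the degeneration.} The same theorem gives a solution $w_t$ of $\db_tw_t=0$ near $p$, holomorphic in $(t,z,\bar z)$, with $\partial w_t(p)\neq0$. The Jacobian of $w_{t_0}$ is $|\partial w_{t_0}|^2(1-|\mu|^2)$, which is positive near $p$ except at $p$ itself. After multiplying $w_t$ by a constant, we can choose oriented coordinates $(x_1,x_2)$ centred at $p$ with $\Real w_{t_0}=x_1$. Then $\partial_{x_2}\Imag w_{t_0}>0$ away from $p$.

Let $\Pi\subset D$ be a small closed coordinate rectangle about $p$ on which $A^\flat$ and all $\zeta^\flat$ vanish. Let $\chi$ be a cutoff function supported in the interior of $\Pi$ and equal to one near $p$. Put
\[
w_t'=w_t+i\epsilon\, x_2\,\chi .
\]
For small fixed $\epsilon>0$ we have $\partial_{x_2}\Imag w'_{t_0}>0$ on all of $\Pi$. Both $w_{t_0}$ and $w'_{t_0}$ are strictly monotone on vertical segments, and they agree near $\partial\Pi$. So they are homeomorphisms of $\Pi$ onto the same set, and $w'_{t_0}$ is an orientation preserving diffeomorphism. It follows that, for $t$ near $t_0$, the map $w'_t$ is an embedding of $\Pi$ and $w_t(\supp\chi)$ lies in the interior of $w_t'(\Pi)$. Define $\mu'_t=\db w'_t/\partial w'_t$ on $\Pi$ and $\mu_t'=t^2\mu$ elsewhere. This coefficient is holomorphic in $t$, and $\sup|\mu'_t|<1$ for $t$ near $t_0$.

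Suppose that $v'\in C^{1,1/2}$ and $\zeta$ satisfy
\begin{equation}\label{eq:modified}
T_t(v',\zeta):=\db v'-\mu'_t\,\partial v'-\zeta^\flat=A^\flat .
\end{equation}
On $\Pi$ we then have $v'=G\circ w'_t$ with $G$ holomorphic. Define $v''=G\circ w_t$ on $\Pi$ and $v''=v'$ elsewhere. Then $\db_tv''=A^\flat+\zeta^\flat$ on $X$, and so $v=v''+v_A+v_\zeta$ solves \eqref{eq:beltrami}.

\emph{Solving the modified equation.} We regard $T_t$ as an operator from $(C^{1,1/2}/\C)\oplus H^{0,1}$ to the $(0,1)$-forms of class $C^{1/2}$, where $H^{0,1}$ is the space of antiholomorphic forms. It is Fredholm of index zero. Indeed, shrinking $\mu'_t$ to zero and making a change of finite rank turns it into $(v',\zeta)\mapsto\db v'-\zeta$, which is an isomorphism by Hodge theory.

We claim that $T_{t_0}$ is injective. By the construction above, an element of its kernel gives a function $v$ with $\db_{t_0}v=\zeta$. Since $\int\zeta\,\overline{\db v}=0$ and $|\mu|<1$ away from $p$, inequality \eqref{eq:coercive} forces $dv=0$. Then $\zeta=0$ and $v''=v$ is constant. Hence $G$ and $v'$ are constant, which proves the claim.

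Thus $T_t$ is invertible for $(t,\kappa)$ near $(t_0,\kappa_0)$, with uniformly bounded inverse depending holomorphically on $t$. This solves \eqref{eq:modified}. Finally, near $\supp\chi$ Cauchy's formula gives
\[
v''(z)=\frac1{2\pi i}\int_{\partial\Pi}\frac{v'\,dw_t}{w_t-w_t(z)},
\]
which shows that $dv''$, and hence $dv$, is tame.
\end{proof}

The second lemma computes the second variation in a concentrated direction. We write $\hat u(\xi)=\int u\,e^{-i\Real(\bar\xi z)}$ for $\xi\in\C$.

\begin{lemma}\label{lem:second}
For each $\tau<1$ there is $s_0>0$ such that the following holds uniformly for $\kappa\in\K$, $|t|\leq\tau$ and $|s|\leq s_0$. If $\lambda$ is small and $u$ is smooth, real and supported in $\{|z|\leq\lambda\}$, then
\[
\partial_k^2F(\kappa,\beta)(u,u)=\frac1{4\pi^2}\int_\C|\hat u(\xi)|^2\,\Psi\bigl(\alpha(\kappa,\beta)(p);\bar\xi/\xi\bigr)\,d\xi+O\bigl(\lambda^{1/2}\|u\|_{L^2}^2\bigr).
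\]
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:first} gives
\begin{equation}\label{eq:hess}
\partial_k^2F(u,u)=\int u\bigl(uL_{kk}+L_{kP}\,\partial\dot v+L_{kQ}\,\db\dot v\bigr),
\end{equation}
where $\dot v$ solves
\[
\partial\bigl(L_{PP}\partial\dot v+L_{PQ}\db\dot v+uL_{kP}\bigr)+\db\bigl(L_{PQ}\partial\dot v+L_{QQ}\db\dot v+uL_{kQ}\bigr)=0 .
\]
For small $s_0$ this equation is uniformly elliptic and coercive, and its coefficients are bounded in $C^{1/2}$.

Freeze the coefficients at $p$, and let $v_0$ be the solution of the frozen equation on $\C$ that decays at infinity. The symbols of $\partial$ and $\db$ are $i\bar\xi/2$ and $i\xi/2$. So by Plancherel's formula, the frozen version of \eqref{eq:hess} is exactly the integral in the statement.

We have $\|dv_0\|_{L^2}\leq C\|u\|_{L^2}$. Moreover $v_0$ is the convolution of $u$ with a kernel that is homogeneous of degree $-1$, and $\|u\|_{L^1}\leq C\lambda\|u\|_{L^2}$. Hence for $|z|\geq2\lambda$,
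\[
|v_0|+|z|\,|dv_0|\leq C\lambda\|u\|_{L^2}/|z| .
\]
Together these bounds give $\bigl\||z|^{1/2}dv_0\bigr\|_{L^2}\leq C\lambda^{1/2}\|u\|_{L^2}$. Let $\chi$ be a fixed cutoff function equal to one near $p$. The true and frozen coefficients differ by $O(|z|^{1/2})$, so $\chi v_0$ solves the equation for $\dot v$ up to an error of size $C\lambda^{1/2}\|u\|_{L^2}$ in $H^{-1}$. Coercivity gives $\|d\dot v-d(\chi v_0)\|_{L^2}\leq C\lambda^{1/2}\|u\|_{L^2}$. Substituting in \eqref{eq:hess} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:insert}]
Choose $R\in(1,R_0)$ such that Lemma \ref{lem:extend} applies to all multi-indices of order at most $\max_{J\in\mathcal J}|J|$. Next choose $\lambda_0<1$ with $\lambda_0^{2N+4}>1/R$. Then choose $\tau<1$ with $\tau^2>\lambda_0^{1/2}$, and take $s_0$ small enough for Lemmas \ref{lem:ift} and \ref{lem:second}. Fix a non-zero real function $U\in C_c^\infty(\frac12,1)$ and put
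\[
\lambda=\lambda_0^n,\qquad u_n(z)=\lambda^{N+1}\,U(|z|/\lambda)\cos(n\arg z),\qquad \epsilon_n=\tfrac14\|u_n\|_{L^2}^2 .
\]
Then $\|u_n\|_{C^j}\leq Cn^j\lambda^{N+1-j}$ for $j\leq N$, so $\|u_n\|_{C^N}\to0$. Also $\epsilon_n$ is a constant multiple of $\lambda^{2N+4}$. Hence $\epsilon_n\geq R^{-n}$ for large $n$, and since $N\geq5$,
\[
\|u_n\|^3_{C^{1/2}}\leq Cn^3\lambda^{3N}=O(\epsilon_n\lambda^{1/2}).
\]

The function $|\hat u_n|^2$ is a radial function times $1+\cos(2n\arg\xi)$. So the main term in Lemma \ref{lem:second} equals $4\epsilon_n(\Psi_0+\frac12\Psi_n+\frac12\Psi_{-n})$, evaluated at $\alpha(\kappa,\beta)(p)$. In $\Psi_{\pm n}$ we may evaluate at $\alpha(\kappa+u_n,\beta)(p)$ instead. This changes the argument by $O(\|u_n\|_{C^{1/2}})$, and the derivatives of $\Psi_{\pm n}$ are bounded independently of $n$. Taylor's formula in $k$ now gives, for $|t|\leq\tau$ and $|s|\leq s_0$,
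\begin{equation}\label{eq:expansion}
F(\kappa+u_n,\beta)=G+\epsilon_n(\Psi_n+\Psi_{-n})\bigl(\alpha(\kappa+u_n,\beta)(p)\bigr)+O(\epsilon_n\lambda^{1/2}),
\end{equation}
where
\[
G=F(\kappa,\beta)+\int u_n\,L_k\bigl(\kappa,\alpha(\kappa,\beta)\bigr)+2\epsilon_n\Psi_0\bigl(\alpha(\kappa,\beta)(p)\bigr).
\]

We take the coefficient of $t^{2n+i}s^J$ in \eqref{eq:expansion}. The $P$-component of the solution vanishes at $s=0$, which has two consequences. First, $\Psi_{-n}$ does not contribute once $2n>|J|$. Second, $G_J$ is built from polynomials in finitely many $\alpha_{J'}$, so by Lemma \ref{lem:extend} it is holomorphic and uniformly bounded on $\{|t|<R\}$. Thus
\[
[G]_{2n+i,J}=O(R^{-2n})=O(\epsilon_nR^{-n}).
\]
By Cauchy's estimate, the error term in \eqref{eq:expansion} contributes $O(\epsilon_n\lambda_0^{n/2}\tau^{-2n})$. Both contributions are $\epsilon_n$ times an exponentially small factor.
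\end{proof}

\section{Energy spectrum rigidity}
We now prove our main results.

\begin{theorem}\label{thm:energy}
There is a residual set $\mathcal R\subset\Met(S)$ such that, whenever $\rho,\rho'\in\mathcal R$ and $\En_\rho=\En_{\rho'}$, we have $\rho'=\varphi^*\rho$ for a diffeomorphism $\varphi$ that is isotopic to the identity or, in genus two, to the hyperelliptic involution.
\end{theorem}

\begin{theorem}\label{thm:area}
If $\rho$ and $\rho'$ lie in the same set $\mathcal R$ and $\A_\rho=\A_{\rho'}$ near $0$, then $\rho'=\varphi^*\rho$ for a diffeomorphism $\varphi$ acting as $\pm1$ on $H^1(S,\R)$.
\end{theorem}

Until the end of the proof of Proposition \ref{prop:propagate} we work in a fixed conformal class $X$. For positive $k,k'\in C^{1/2}$ we write $k\sim k'$ if $F(k,h)=F(k',h)$ for all small harmonic forms $h$. It does not matter whether $h$ is taken real or complex. The relation is an equality of Taylor coefficients, so it is closed. Our first step is to recover the function $M_k$.

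\begin{proposition}\label{prop:norm}
For $k$ outside a meagre subset of $\mathcal M_X$, every $k'\in\mathcal M_X$ with $k'\sim k$ satisfies $M_{k'}\geq M_k$.
\end{proposition}
\begin{proof}
Fix $\omega\neq0$ and an integer $l\geq2$. Let $\mathcal B$ be the set of $k\in\mathcal M_X$ for which there is $k'\in\K_l$ with $k'\sim k$ and $M_{k'}(\omega)\leq(1-1/l)M_k(\omega)$. This set is closed, because $\K_l$ is compact. It suffices to prove that it has empty interior, since we can then take the union over $l$ and a countable dense set of forms $\omega$.

Suppose that $\mathcal B$ has interior points. By Lemma \ref{lem:good} one of them is a real analytic metric $a$ for which $\omega$ has a single peak $p$. Rescale $\omega$ so that $M_a(\omega)=1$. Choose $N\geq5$ such that all smooth metrics sufficiently $C^N$-close to $a$ lie in $\mathcal B$. Choose $R_0>1$ with $R_0^2(1-\frac1{2l})<1$.

Apply Proposition \ref{prop:insert} with $\K=\{a\}$, $\eta=\omega$, $\sigma=0$, $J=(2,0)$ and $i=4$. At $p$ the solution has components $P=ts_1+O(t^3)$ and $Q=t+O(t^3)$. So \eqref{eq:psi} gives
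\[
[F(a+u_n,\beta)]_{2n+4,J}=\epsilon_n(-4+o(1)).
\]
For large $n$ we have $a+u_n\in\mathcal B$. The corresponding metric $k'_n\in\K_l$ has $M_{k'_n}(\omega)\leq1-\frac1{2l}$. By Lemma \ref{lem:ift} with $\tau=R_0$ and Cauchy's estimate, $[F(k'_n,\beta)]_{2n+4,J}=O(R_0^{-2n})$. These two coefficients are equal, which contradicts $\epsilon_n\geq R_0^{-n}$.
\end{proof}

We say that $k,k'\in\mathcal M_X$ \emph{share their peaks} if there are a non-empty open set $\Omega$ of holomorphic forms and a continuous open map $p\colon\Omega\to X$ with two properties: $p(\omega)$ is the only peak of $\omega$, both for $k$ and for $k'$, and $k=k'$ on $p(\Omega)$.

\begin{lemma}\label{lem:share}
Let $k,k'\in\mathcal M_X$ satisfy $M_k=M_{k'}$, and suppose that $\omega_0$ has a good peak for $k$. If $X$ is not hyperelliptic, then $k$ and $k'$ share their peaks. If $X$ is hyperelliptic and $\omega_0$ has only one peak for $k'$, then $k$ shares its peaks with $k'$ or with $\iota^*k'$.
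\end{lemma}
\begin{proof}
For $\omega$ in a neighbourhood $\Omega$ of $\omega_0$ there is a good peak $p(\omega)$ for $k$, and it depends smoothly on $\omega$. In particular $M_k$ is smooth on $\Omega$. The peak solves $\partial\log k+\partial\omega/\omega=0$. Varying $\omega$ in the direction of a holomorphic form $\eta$ changes the left side by $\partial(\eta/\omega)$. This takes every complex value as $\eta$ varies, because the canonical map is an immersion at $p(\omega)$. So $p$ is a submersion, and hence open.

Let $\omega\in\Omega$, put $p=p(\omega)$, and let $p'$ be any peak of $\omega$ for $k'$. The smooth function $t\mapsto M_k(\omega+t\eta)$ of $t\in\C$ bounds both $k|\omega+t\eta|^2(p)$ and $k'|\omega+t\eta|^2(p')$ from above, with equality at $t=0$. The three functions therefore have the same derivative at $t=0$. This gives $(\eta/\omega)(p)=(\eta/\omega)(p')$ for all $\eta$, so $p$ and $p'$ have the same image under the canonical map.

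If $X$ is not hyperelliptic, then $p'=p$. Otherwise $p'\in\{p,\iota p\}$. Replacing $k'$ by $\iota^*k'$ if necessary, we may assume that the peak of $\omega_0$ for $k'$ is $p(\omega_0)$. This point is not fixed by $\iota$, so $p'=p$ for all $\omega$ after shrinking $\Omega$. In both cases $k(p)=k'(p)$ follows from $M_k(\omega)=M_{k'}(\omega)$.
\end{proof}

The next proposition extends the equality of the metrics from the peaks to the whole surface.

\begin{proposition}\label{prop:propagate}
For $k$ outside a meagre subset of $\mathcal M_X$ the following holds. If $k'\in\mathcal M_X$, $k'\sim k$, and $k$ and $k'$ share their peaks, then $k'=k$.
\end{proposition}
\begin{proof}
Fix a countable basis of coordinate discs in $X$, and countable dense sets of non-zero holomorphic forms and of non-zero real harmonic forms. For each disc of the basis, fix a countable dense set of smooth real one-forms with compact support in it. The discs $W$, $V$ and the interior of $D$ below are taken from this basis. In Steps 1 and 2 the forms $\omega$, $h$ and $\sigma$ are taken from these countable sets.

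Given $\sigma$, we expand, for harmonic $h'$,
\[
\alpha(k,h'+s_2\sigma)=\sum_{r,m}s_2^r\,\alpha_{r,m}(k,h'),\qquad F(k,h'+s_2\sigma)=\sum_r s_2^r\,F_r(k,h'),
\]
where $\alpha_{r,m}$ is a homogeneous polynomial of degree $m$ in $h'$. We order the pairs $(r,m)$ lexicographically.

\medskip\noindent\emph{Step 1: the exceptional sets.}
Fix an open disc $W$, a closed disc $D\subset W$, forms $\omega$, $h$ and $\sigma$ with $\sigma=0$ on $D$, and integers $r,m\geq0$ and $l\geq2$. For a pair $(k,k')$ write
\[
\delta(h')=\alpha_{r,m}(k,h')-\alpha_{r,m}(k',h').
\]
Let $\mathcal B$ be the set of $k\in\mathcal M_X$ for which there is $k'\in\K_l$ such that:
\begin{enumerate}
\item[(a)] $k'=k$ on $W$;
\item[(b)] outside the interior of $D$, both $k|\omega|^2$ and $k'|\omega|^2$ are at most $(1-1/l)M_k(\omega)$;
\item[(c)] $F_r(k,\cdot)=F_r(k',\cdot)$, and $\alpha_{r',m'}(k,\cdot)=\alpha_{r',m'}(k',\cdot)$ on $W$ for all $(r',m')<(r,m)$;
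\item[(d)] $|h|^2|\delta(h)|\geq1/l$ on $D$.
\end{enumerate}
There are countably many such sets, and each is closed by compactness of $\K_l$. We show that $\mathcal B$ has empty interior.

Suppose not. Choose $a$, $p$ and $N$ as in the proof of Proposition \ref{prop:norm}, and rescale $\omega$ so that $M_a(\omega)=1$. By (b) the peak $p$ lies in the interior of $D$. Let $\K$ consist of $a$ together with all $\kappa\in\K_{2l}$ such that $\kappa=a$ on $D$ and $\kappa|\omega|^2\leq1-\frac1{2l}$ outside the interior of $D$. Apply Proposition \ref{prop:insert} with any $R_0>1$ and with
\[
\eta=h-\bar\omega,\qquad \mathcal J=\{(j,r):0\leq j\leq m+2\},\qquad i=m+r+3 .
\]
For large $n$ the metric $k=a+u_n$ lies in $\mathcal B$. Let $k'$ be a corresponding metric, which depends on $n$. By (a) and (b) we have $k'-u_n\in\K$ for large $n$. So the proposition applies to both $k$ and $k'$. Write $\alpha=\alpha(k,\beta)(p)$ and $\alpha'=\alpha(k',\beta)(p)$. Since $F_r(k,\cdot)=F_r(k',\cdot)$, subtracting the two formulas gives
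\begin{equation}\label{eq:small}
\bigl[\Psi_n(\alpha)-\Psi_n(\alpha')\bigr]_{2n+m+r+3,\,(j,r)}=O(e^{-bn})\qquad(0\leq j\leq m+2).
\end{equation}

We can compute the left side exactly. Put $h_{s_1}=\bar\omega+s_1\eta$. Let $(P,Q)$ be the components of $h_{s_1}$ at $p$, and let $(\delta P,\delta Q)$ be those of $\delta(h_{s_1})$ at $p$. These are polynomials in $s_1$ of degree at most $1$ and $m$ respectively. Both $\alpha$ and $\alpha'$ equal $t(P,Q)+O(t^3)+O(s_2)$, and by (c),
\[
\alpha-\alpha'=t^{m+r}s_2^r\,(\delta P,\delta Q)+O(t^{m+r+1}s_2^r)+O(s_2^{r+1}).
\]
By \eqref{eq:psi}, the coefficient of $t^{2n+m+r+3}s_2^r$ in $\Psi_n(\alpha)-\Psi_n(\alpha')$ is therefore
\[
-8\,Q^{2n+1}\,\pi_n(s_1),\qquad\text{where}\quad \pi_n=PQ\,\delta P+(n+1)P^2\,\delta Q .
\]
The polynomial $\pi_n$ has degree at most $m+2$. The function $Q$ is affine in $s_1$, independent of $n$, and equal to $1$ at $s_1=0$. So the Taylor coefficients of $Q^{-2n-1}$ up to order $m+2$ are $O(n^{m+2})$. It now follows from \eqref{eq:small} that all coefficients of $\pi_n$ tend to zero.

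Set $s_1=1$, so that $h_{s_1}=h$. The form $\delta(h)$ is bounded independently of $n$, and we conclude that $P^2\delta Q=O(1/n)$. As $h$ and $\delta(h)$ are real forms, this means that $|h|^2|\delta(h)|\to0$ at $p$. This contradicts (d).

\medskip\noindent\emph{Step 2: sources near the peaks.}
Let $k$ lie outside all the sets $\mathcal B$, and let $k'$ be as in the statement. Choose discs $W\subset p(\Omega)$ and $V$ with $\overline V\subset W$. Let $\sigma$ be supported in $V$. We claim that
\begin{equation}\label{eq:agree}
\alpha_{r,m}(k,\cdot)=\alpha_{r,m}(k',\cdot)\ \text{ on $W$, for all }(r,m).
\end{equation}
Suppose that $(r,m)$ is the least pair for which this fails. Then $F_r(k,\cdot)=F_r(k',\cdot)$. For $r=0$ this is the hypothesis $k\sim k'$. For $r\geq1$ it follows from the second formula in \eqref{eq:first}, which expresses $F_r$ through the restrictions to $V$ of the metric and of the $\alpha_{r',m'}$ with $r'<r$. So (c) holds.

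The forms $\delta(h')$ are exact. They are also co-closed on $W$. Indeed, \eqref{eq:EL} has the form $d{*}\alpha=d{*}\mathcal N(k,\alpha)$, where $\mathcal N$ is a pointwise power series in $\alpha$ starting in degree three. The $(r,m)$-term of $\mathcal N(k,\alpha)$ involves only smaller pairs, so on $W$ it is the same for $k$ and $k'$.

Choose $h$ such that $\delta(h)$ does not vanish identically on $W$. Since $h$ and $\delta(h)$ are real harmonic forms on $W$, the zeros of $|h|^2|\delta(h)|$ in $W$ are isolated. Choose $\omega\in\Omega$ such that $p(\omega)$ lies in $W\setminus\overline V$ and is not one of these zeros. Let $D\subset W\setminus\overline V$ be a small disc about $p(\omega)$. For large $l$ we have $k'\in\K_l$, and (a)--(d) all hold. So $k\in\mathcal B$, a contradiction. This proves \eqref{eq:agree}.

Using \eqref{eq:first} once more, we obtain $F_r(k,\cdot)=F_r(k',\cdot)$ for all $r$. By \eqref{eq:quartic} and density, it follows that
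\begin{equation}\label{eq:moments}
\int(k-k')|P_1|^4=0
\end{equation}
for every real co-closed form $\alpha_1=h+\sigma+dv$, where $h$ is now any real harmonic form and $\sigma$ is any smooth real form with compact support in $V$.

\medskip\noindent\emph{Step 3: recovering the metric.}
Fix $q\in V$, and let $\phi$ be a meromorphic one-form with no pole other than $q$. It has no residue, so ${*}\Real\phi=\Imag\phi$ is exact on a punctured disc about $q$. Cutting off a primitive, we get a smooth real co-closed form $\alpha_1$ that equals $2\Real\phi$ outside a compact subset of $V$. The form $d\alpha_1$ has compact support in $V$ and integral zero. So it equals $d\sigma$ for some $\sigma$ with compact support in $V$, and $\alpha_1-\sigma$ is closed. Thus \eqref{eq:moments} applies. Since $k=k'$ on $W$, we get
\[
\int_{X\setminus W}(k-k')|\phi|^4=0 .
\]
Fix a holomorphic form $\omega\neq0$ and take $\phi=(1+tf)\omega$, where $f$ is a meromorphic function with no pole other than $q$. The coefficient of $|t|^2$, followed by polarisation, gives
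\[
\int_{X\setminus W}(k-k')|\omega|^4f_1\bar f_2=0
\]
for all such functions $f_1,f_2$. These functions form an algebra that contains the constants and, by Riemann--Roch, separates the points of $X\setminus W$. By the Stone--Weierstrass theorem the products $f_1\bar f_2$ span a dense subspace of $C^0(X\setminus W)$. Hence $k=k'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:energy} and \ref{thm:area}]
Fix a non-zero class $c_0\in H^1(S,\R)$. We call a metric \emph{regular} if the holomorphic form whose real part lies in $c_0$ has a good peak. We call $\rho'$ a \emph{partner} of $\rho$ if it is conformal to $\rho$ and $\A_{\rho'}=\A_\rho$ near $0$. By \eqref{eq:AF} partners satisfy $k'\sim k$. We write $M_\rho$ for $M_k$.

Let $\mathcal R$ be the set of $\rho\in\Met(S)$ with the following properties.
\begin{enumerate}
\item[(i)] The metric $\rho$ is regular. In genus at least three its conformal structure is not hyperelliptic.
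\item[(ii)] Every partner $\rho'$ of $\rho$ satisfies $M_{\rho'}\geq M_\rho$.
\item[(iii)] In genus at least three, the only partner with $M_{\rho'}=M_\rho$ is $\rho$. In genus two, the only regular partners with $M_{\rho'}=M_\rho$ are $\rho$ and $\iota^*\rho$.
\end{enumerate}
The functions $\A_\rho$ and $M_\rho$ are even. So $\mathcal R$ is invariant under orientation preserving diffeomorphisms that act as $\pm1$ on $H^1(S,\R)$. For the same reason, $\iota^*\rho'$ is a partner of $\rho$ whenever $\rho'$ is.

Consider a conformal class that is not hyperelliptic, or any conformal class in genus two. By Lemmas \ref{lem:good} and \ref{lem:share} and Propositions \ref{prop:norm} and \ref{prop:propagate}, the set $\mathcal R$ is residual in this class. Such classes form an open dense set. Moreover $\A_\rho(c)$, the harmonic representative of $c$ and, in genus two, the involution $\iota$ all depend continuously on $\rho$. So (i) is a Borel condition, and the pairs $(\rho,\rho')$ that violate (ii) or (iii) form a Borel set. Hence $\mathcal R$ has the Baire property. By the Kuratowski--Ulam theorem it is residual in $\Met(S)$.

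If $\rho,\rho'\in\mathcal R$ are partners, then (ii), applied to each of them, gives $M_\rho=M_{\rho'}$. By (iii) we have $\rho'=\rho$ or, in genus two, $\rho'\in\{\rho,\iota^*\rho\}$. It remains to reduce both theorems to this case.

Suppose that $\En_\rho=\En_{\rho'}$. By Lemma \ref{lem:min} we have $[\rho]=[\rho']$. After pulling back $\rho'$ by a diffeomorphism isotopic to the identity, the two metrics are conformal. By Proposition \ref{prop:transform} they are partners. This proves Theorem \ref{thm:energy}.

Suppose instead that $\A_\rho=\A_{\rho'}$ near $0$. By \eqref{eq:quartic} and \eqref{eq:AF}, the quadratic term of $\A_\rho$ is $\frac12\|c\|_{[\rho]}^2$. So the two metrics have the same Hodge norm. Together with the cup product, this norm determines the Hodge star on $H^1(S,\R)$. Thus the identity of $H^1(S,\mathbb Z)$ is an isomorphism between the polarised Jacobians. By Torelli's theorem (\cite[Theorem 12.1]{Mil}) it is induced, up to sign, by a biholomorphism. Pulling back $\rho'$ by this map gives a partner of $\rho$ in $\mathcal R$. This proves Theorem \ref{thm:area}.
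\end{proof}

\begin{remark}\label{rem:arbitrary}
Suppose that the genus is at least three, that $\rho\in\mathcal R$, and that $\rho'$ is an \emph{arbitrary} smooth metric with the same energy spectrum. Properties (ii) and (iii) show that $\rho'$ is isotopic to $\rho$, unless the harmonic representative of some cohomology class has strictly larger supremum norm for $\rho'$ than for $\rho$. We do not know how to exclude this alternative. Note also that, by the proof of Proposition \ref{prop:transform}, only the values of the energy spectrum near its minimum are used.
\end{remark}

\section{Comparison with the length spectra}
We first show that Theorem \ref{thm:energy} has no analogue for the lengths of simple closed curves. The argument is a stable version of the construction in \cite[Proposition 4.1]{Sle}.

\begin{proposition}\label{prop:simple}
Every residual subset of the space of negatively curved metrics on $S$ contains two non-isometric metrics with the same simple length spectrum.
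\end{proposition}
\begin{proof}
Let $\rho_0$ be hyperbolic. By \cite{BS} the union of its complete simple geodesics is nowhere dense, so it misses some closed disc $U$. There is an open neighbourhood $\mathcal U$ of $\rho_0$ consisting of negatively curved metrics whose simple closed geodesics all miss $U$. Otherwise a sequence of such geodesics would converge to a complete $\rho_0$-geodesic meeting $U$. This limit would be simple, because transverse self-intersections persist.

Let $B\geq0$ be a small non-zero symmetric tensor supported in $U$. Then $\mathcal U'=\{\rho\in\mathcal U:\rho+B\in\mathcal U\}$ is open and non-empty. For $\rho\in\mathcal U'$ the metrics $\rho$ and $\rho+B$ have the same simple closed geodesics with the same lengths, but they have different areas. Translation by $B$ is a homeomorphism, so any residual set contains both $\rho$ and $\rho+B$ for some $\rho\in\mathcal U'$.
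\end{proof}

\begin{proposition}\label{prop:genustwo}
Let $S$ have genus two, let $\rho\in\mathcal R$, and let $\iota$ be the hyperelliptic involution of its conformal structure. Then $\rho$ and $\iota^*\rho$ have the same energy spectrum and are not isotopic.
\end{proposition}
\begin{proof}
In genus two the hyperelliptic involution acts trivially on $\T(S)$, so $\En_{\iota^*\rho}=\En_\rho$. A conformal automorphism isotopic to the identity is the identity. Hence, if the two metrics were isotopic, they would be equal. Then $\iota$ would fix the good peak given by (i), which is impossible.
\end{proof}

When $\rho$ is negatively curved, the two metrics in Proposition \ref{prop:genustwo} have different marked length spectra by \cite{Otal}. In genus two the energy spectrum thus lies strictly between the two length spectra, and generically the hyperelliptic involution accounts for the entire loss. In higher genus, generically nothing is lost. It would be interesting to know whether the exceptional set can be removed. For instance, our argument does not decide whether a hyperbolic metric can share its energy spectrum with a smooth metric of non-constant curvature.

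\end{document}
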